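# A short proof that the integral Fréchet distance can be approximated in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maheshwari, Sack and Scheffer showed that the integral Fréchet distance of two polygonal curves with $n$ segments can be $(1+\varepsilon)$-approximated in time $O(\zeta^4n^4/\varepsilon^2)$, where $\zeta$ is the ratio of the longest to the shortest segment length. We give a short, self-contained proof based on one rounding lemma. It also removes the dependence on $\zeta$.

## 1. Introduction

Let $P:[0,p]\to\mathbb R^d$ and $Q:[0,q]\to\mathbb R^d$ be polygonal curves with at most $n$ segments each, parametrised by arc length. On the rectangle $[0,p]\times[0,q]$ put
$$w(x,y)=\|P(x)-Q(y)\|,$$
where $\|\cdot\|$ is the Euclidean norm. Call $x+y$ the *time* of the point $(x,y)$.

A *path* is a continuous curve in the rectangle along which both coordinates are nondecreasing. We parametrise every path $\gamma$ by time, so that $\|\gamma(t)-\gamma(t')\|_1=|t-t'|$. Its *cost* is $\int w(\gamma(t))\,dt$.

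The *integral Fréchet distance* $F$, also called continuous dynamic time warping, is the infimum of the costs of paths from $(0,0)$ to $(p,q)$. This is the usual definition $\inf\int w(x,y)\,(\dot x+\dot y)$ of [2, 8] after the substitution $t=x+y$. The *average Fréchet distance* is $F/(p+q)$.

### Previous results

Maheshwari, Sack and Scheffer [8] gave a $(1+\varepsilon)$-approximation for plane curves in time $O(\zeta^4n^4/\varepsilon^2)$. They asked whether their construction can be made polynomial. Theirs is the only proof of this theorem that we know of. In its arXiv version it takes fourteen lemmas. It uses two different graphs, according to whether $w$ stays small along an optimal path. When $w$ does stay small, it cuts the path at specially constructed points and treats three crossing configurations by angle estimates.

The best factor we know of in time independent of $\zeta$ is due to Buchin, Buchin, Swiadek and Wong [3]. They obtain $5+\varepsilon$ in time $O(n^5/\sqrt\varepsilon)$, for any fixed norm in the plane. There are also an additive approximation [1] and an exact $O(n^5)$ algorithm for $d=1$ [4]. The recent approximation scheme of Ergür and Khowala [5] concerns a different quantity, namely the integral of $w^2$ with respect to Euclidean arc length in the rectangle.

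### The result

> **Theorem.** For fixed $d$ and $0<\varepsilon\le1$, one can compute in time $O(n^4/\varepsilon^2)$ a path from $(0,0)$ to $(p,q)$ and its cost $V$, with $F\le V\le(1+\varepsilon)F$.

Since $\zeta\ge1$, this contains the main theorem of [8]. Dividing by $p+q$ gives the same result for the average Fréchet distance. As in [8], we use a real RAM that evaluates square roots and $\operatorname{arsinh}$ in constant time.

### What is new

The new ingredient is Lemma 3: moving the points where an optimal path changes cells by at most $\eta$ increases the square root of its cost by at most $4\eta\sqrt n$. This one inequality replaces the case analysis of [8], and it does not involve the segment lengths. We apply it twice, first to estimate $F$ within a factor $O(n)$ and then to reach $1+\varepsilon$. To our knowledge, this is also the first $(1+\varepsilon)$-approximation of $F$ in the plane in time polynomial in $n$ and $1/\varepsilon$ alone.

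The other ingredients are known, and we prove everything we use. The shape of optimal paths within a cell, lower bounds from the Lipschitz property, and sampling near the minimum of $w$ on each cell side all appear in [8]. The bound $\ell^2/4$ in Lemma 2 appears in [3]. Placing sample points on cell boundaries [7] and choosing a rounding scale from a crude estimate [6] are standard techniques.

## 2. One cell

The *breakpoints* of a curve are the parameters of its vertices, including its two ends. The vertical and horizontal *grid lines* through the breakpoints cut the rectangle into at most $n^2$ closed *cells*. A *side* is an edge of a cell. For points $a,b$ we write $a\le b$ if this holds in both coordinates, and we write $[a,b]$ for the box $\{z: a\le z\le b\}$.

By the triangle inequality,
$$|w(z)-w(z')|\le\|z-z'\|_1. \tag{1}$$

Let $e$ be an axis-parallel segment contained in a cell. Its *foot* $f(e)$ is the point of $e$ that minimises $w$. Then
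$$w(z)\ge\|z-f(e)\|_1\qquad\text{for all }z\in e. \tag{2}$$
Indeed, along $e$ the function $w$ is the distance from a fixed point $A$ to a point $Z$ moving at unit speed on a straight segment. If $N$ is the point of that segment nearest to $A$, then $\langle A-N,Z-N\rangle\le0$, and so $\|A-Z\|\ge\|N-Z\|$. This description also gives the foot in constant time.

**Lemma 1.** *Let $a\le b$ lie in one cell. There is a path $\sigma(a,b)$ from $a$ to $b$ which, at each time $t$, minimises $w$ among the points of $[a,b]$ of time $t$. In particular, it is a cheapest path from $a$ to $b$. It consists of an axis-parallel piece, a piece of slope $1$ and another axis-parallel piece, any of which may be a single point. The path and its cost can be computed in constant time.*

*Proof.* In the cell, $P(x)-Q(y)=c+xu-yv$ with a fixed vector $c$ and unit vectors $u,v$. With $t=x+y$ and $s=x-y$, this equals
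$$c+t\,\frac{u-v}2+s\,\frac{u+v}2 .$$
Since $u-v$ and $u+v$ are orthogonal, the squared norm has no term in $st$. Hence
$$w^2=g(t)+\kappa\,(s-s_0)^2$$
for a function $g$ and constants $\kappa\ge0$ and $s_0$. (If $u=-v$, take $\kappa=s_0=0$.) So at each time it is best to be as near as possible to the line $\Lambda:\ x-y=s_0$.

If $\Lambda$ meets the box $[a,b]$, go straight from $a$ to the first point of $\Lambda$ in the box, follow $\Lambda$ to its last point in the box, and go straight to $b$. Otherwise, go from $a$ to $b$ through the upper-left or lower-right corner of the box, whichever is nearer to $\Lambda$. In both cases, the points of the path below $\Lambda$ lie on the left or top edge of the box, and those above $\Lambda$ lie on the bottom or right edge. So no point of the box with the same time is nearer to $\Lambda$.

On each piece, after a shift of $t$, the function $w$ is constant or a multiple of $\sqrt{t^2+h^2}$ for some $h\ge0$. The latter has antiderivative $\frac12\big(t\sqrt{t^2+h^2}+h^2\operatorname{arsinh}(t/h)\big)$, with the second term omitted if $h=0$. ∎

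## 3. Rounding an optimal path

A path of cost $F$ from $(0,0)$ to $(p,q)$ exists by the Arzelà–Ascoli theorem, because paths are $1$-Lipschitz and, by (1), the cost is continuous under uniform convergence.

Choose a point of this path on each of the at most $2n-2$ interior grid lines. Together with the two endpoints, these points form a chain
$$(0,0)=z_0\le z_1\le\dots\le z_k=(p,q),\qquad k<2n.$$
No grid line passes strictly between $z_{i-1}$ and $z_i$, so these two points share a cell. By Lemma 1, the concatenation $\gamma$ of the paths $\sigma(z_{i-1},z_i)$ also has cost $F$. Fix this $\gamma$, and for each $i$ fix a side $e_i$ containing $z_i$.

**Lemma 2.**

*(a) Each $z_i$ is within distance $\sqrt{2F}$ of the foot $f(e_i)$.*

*(b) The axis-parallel pieces of $\gamma$ have total length at most $4\sqrt{nF}$.*

*Proof.* (a) Let $r$ be this distance and let $t_i$ be the time of $z_i$. By (1) and (2), $w(\gamma(t))\ge r-|t-t_i|$. Since $r\le p+q$, some interval of length $r$ in $[0,p+q]$ contains $t_i$. Integrating over it gives $F\ge r^2/2$.

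(b) If the foot of an axis-parallel piece of length $\ell$ splits it into lengths $\ell'$ and $\ell''$, then by (2) the piece costs at least $(\ell'^2+\ell''^2)/2\ge\ell^2/4$. So $\sum\ell^2\le4F$. There are at most $4n$ such pieces, and Cauchy–Schwarz gives $\sum\ell\le\sqrt{4n\cdot4F}$. ∎

The next lemma shows that moving the points $z_i$ costs nothing on the pieces of slope $1$, except near their ends. By Lemma 2(b), the rest of the path is short.

**Lemma 3 (rounding).** *Let $(0,0)=z'_0\le\dots\le z'_k=(p,q)$ be a chain in which consecutive points share a cell, and suppose $\|z_i'-z_i\|_\infty\le\eta$ for all $i$. Then the concatenation $\gamma'$ of the paths $\sigma(z'_{i-1},z'_i)$ satisfies*
$$\sqrt{\operatorname{cost}(\gamma')}\le\sqrt F+4\eta\sqrt n .$$

*Proof.* Write $z_i=(x_i,y_i)$, $z'_i=(x'_i,y'_i)$ and $B_i=[z'_{i-1},z'_i]$. We compare the two paths at equal times.

*Step 1: $w(\gamma'(t))\le w(\gamma(t))+2\eta$ for every $t$.*

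Let $\gamma(t)=(x,y)$, and choose $i$ such that $t$ lies between the times of $z'_{i-1}$ and $z'_i$. Then
$$x'_{i-1}-\eta\le x\le x'_i+\eta,\qquad y'_{i-1}-\eta\le y\le y'_i+\eta. \tag{3}$$
To see this, suppose $x<x'_{i-1}-\eta$. Then $x<x_{i-1}$, so $\gamma(t)$ precedes $z_{i-1}$ on $\gamma$, and hence $y\le y_{i-1}\le y'_{i-1}+\eta$. Adding gives $t<x'_{i-1}+y'_{i-1}$, contrary to the choice of $i$. The other three inequalities are symmetric.

The points of $B_i$ of time $t$ are the points $(\xi,t-\xi)$ with $\xi$ in the nonempty interval
$$\max(x'_{i-1},\,t-y'_i)\le\xi\le\min(x'_i,\,t-y'_{i-1}).$$
By (3), $x$ is within $\eta$ of this interval. So $B_i$ contains a point of time $t$ at $\ell_1$-distance at most $2\eta$ from $\gamma(t)$. Step 1 now follows from (1) and Lemma 1.

*Step 2: $w(\gamma'(t))\le w(\gamma(t))$ if $\gamma(t)$ lies on a piece of slope $1$, at least $2\eta$ in time from both ends of that piece.*

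Say the piece belongs to $\sigma(z_{i-1},z_i)$. Along it, both coordinates grow by $\eta$ in time $2\eta$. Therefore
$$z'_{i-1}\le z_{i-1}+(\eta,\eta)\le\gamma(t)\le z_i-(\eta,\eta)\le z'_i .$$
So $\gamma(t)\in B_i$, and Lemma 1 gives Step 2.

*Step 3: integration.*

There are at most $2n$ pieces of slope $1$. By Lemma 2(b), the times not covered by Step 2 therefore have measure at most $4\sqrt{nF}+2n\cdot4\eta$. Using Step 1 at those times gives
$$\operatorname{cost}(\gamma')\le F+2\eta\big(4\sqrt{nF}+8n\eta\big)=\big(\sqrt F+4\eta\sqrt n\big)^2. \qquad ∎$$

## 4. Proof of the theorem

### The portal graph

Take finite sets $X\subset[0,p]$ and $Y\subset[0,q]$ containing the breakpoints of $P$ and $Q$ respectively, and a radius $R\le\infty$. The *portals* of a side $e$ are the points of $e\cap(X\times Y)$ within distance $R$ of $f(e)$. Whenever two distinct portals $a\le b$ share a cell, join them by an arc from $a$ to $b$ of weight $\operatorname{cost}(\sigma(a,b))$. Let $V$ be the distance from $(0,0)$ to $(p,q)$ in this acyclic graph.

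If every side has at most $m$ portals, the graph has $O(n^2m^2)$ arcs. So $V$, and a path of that cost, can be found in time $O(n^2m^2)$.

**Claim.** *Suppose every $x_i$ is within $\eta$ of $X$, every $y_i$ is within $\eta$ of $Y$, and $R\ge\sqrt{2F}+\eta$. Then*
$$\sqrt F\le\sqrt V\le\sqrt F+4\eta\sqrt n. \tag{4}$$

*Proof.* Every route in the graph gives a path of the same cost, so $V\ge F$.

For the upper bound, round the coordinates of $z_i$ to the nearest elements of $X$ and $Y$, breaking ties downwards, and call the result $z'_i$. Rounding is nondecreasing and fixes the breakpoints. It therefore preserves the order of the chain, fixes its endpoints, and maps every cell and every side into itself. In particular, $z_i$ moves along $e_i$ by at most $\eta$, so $z'_i$ is a portal by Lemma 2(a). After deleting repetitions, the points $z'_i$ form a route in the graph, and Lemma 3 bounds its cost. ∎

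The algorithm solves this shortest-path problem twice.

### First pass

Let $X$ and $Y$ consist of the breakpoints and the respective coordinates of the feet of all sides, and let $R=\infty$. A column of cells has at most $n+1$ horizontal sides, and a row has at most $n+1$ vertical sides. So $m\le n+3$, and the pass takes time $O(n^4)$.

Every foot $f(e_i)$ lies in $X\times Y$. By Lemma 2(a), the Claim applies with $\eta=\sqrt{2F}$, a value the algorithm does not need to know. The result, which we call $U$, satisfies
$$\sqrt F\le\sqrt U\le\big(1+4\sqrt{2n}\big)\sqrt F\le7\sqrt{nF}. \tag{5}$$
If $U=0$, we have an optimal path and stop.

### Second pass

Put
$$\eta=\frac{\varepsilon\sqrt U}{84\,n},\qquad R=2\sqrt U .$$
Let $X$ and $Y$ consist of the breakpoints and the multiples of $\eta$ in $[0,p]$ and $[0,q]$ respectively. We list only the portals, not all of $X$ and $Y$. Now $m\le2R/\eta+3=O(n/\varepsilon)$, so the pass takes time $O(n^4/\varepsilon^2)$.

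Since $U\ge F$, we have $R\ge\sqrt{2F}+\eta$, and the Claim applies. By (4) and (5),
$$\sqrt V\le\sqrt F+\frac{\varepsilon\sqrt U}{21\sqrt n}\le\Big(1+\frac\varepsilon3\Big)\sqrt F .$$
Hence $F\le V\le(1+\varepsilon/3)^2F\le(1+\varepsilon)F$. This proves the theorem. ∎

## 5. Two remarks

**The floor function is not needed.** Listing the multiples of $\eta$ near a foot uses a floor operation, which can be avoided as follows. Let $W$ be the set of points of $[0,p]$ within $R$ of the $x$-coordinate of the foot of some side. It is a union of $O(n^2)$ intervals of length at most $2R$, and it contains every $x_i$ by Lemma 2(a).

Sort these intervals and sweep from left to right. Pick $\min W$, and then repeatedly pick the first point of $W$ at least $\eta$ beyond the previous pick. The picks are at least $\eta$ apart, and every point of $W$ is within $\eta$ of one. They can therefore replace the multiples of $\eta$ in $X$, with the same bound on $m$. Do the same for $Y$. The sweeps list the portals of all sides in time $O(n^2\log n+n^2R/\eta)$.

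**Repeating the second pass gives time $O(n^4+n^3/\varepsilon^2)$.** Given any $U\ge F>0$ and $0<\delta\le1$, run the second pass with $\eta=\delta\sqrt U/(4\sqrt n)$ and $R=2\sqrt U$. Then $m=O(\sqrt n/\delta)$, so the pass takes time $O(n^3/\delta^2)$, and (4) gives $\sqrt V\le\sqrt F+\delta\sqrt U$. For $\delta=\frac12$ this reads
$$\sqrt V-2\sqrt F\le\tfrac12\big(\sqrt U-2\sqrt F\big).$$
Starting from (5), replace $U$ by $V$ in this way $\lceil\log_2(7\sqrt n)\rceil$ times. This takes time $O(n^3\log n)$ and yields $\sqrt U\le3\sqrt F$. One more pass with $\delta=\varepsilon/9$ gives $\sqrt V\le(1+\varepsilon/3)\sqrt F$, as before.
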